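\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\smallqed}{\hfill{\tiny $\left(\Box\right)$}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\SP}[1]{\mathcal{SP}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Line arrangements and homomorphism bounds\\ of $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
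We give a topological condition under which a graph of odd-girth $g$ admits a homomorphism from every $K_4$-minor-free graph of odd-girth at least $g$. The condition holds for the cell graph of any arrangement of $g$ projective lines, no four of them concurrent. Applying it to the sides of a regular polygon, we prove the conjecture of Beaudou, Foucaud and Naserasr that the generalized Mycielski graph $M_k(C_{2k+1})$ is such a bound for $g=2k+1$. Applying it to the extremal arrangements of the orchard problem, we obtain a bound of order $\lceil g^2/3\rceil$, where the best previous order was $\lfloor g^2/2\rfloor$. In the other direction, we show that for large $g$ every such bound has more than $0.13\,g^2$ vertices, so the known lower bound $g^2/8+O(g)$ is not asymptotically tight. Our upper and lower bounds hold for signed graphs and for both parities of $g$.
\end{abstract}

\section{Introduction}

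All graphs are finite, except for the square grid $\Z^2$. A \emph{homomorphism} of $G$ to $B$ is a mapping $V(G)\to V(B)$ that sends edges to edges. A graph $B$ \emph{bounds} a class of graphs if each member of the class has a homomorphism to $B$. The \emph{odd-girth} of a graph is the length of its shortest odd cycles. For odd $g\geq 3$, let $\SP{g}$ be the class of $K_4$-minor-free graphs of odd-girth at least $g$. We study the following problem.

\begin{problem}[Beaudou, Foucaud and Naserasr \cite{BFN17}]\label{pb}
Determine the smallest order $f(g)$ of a graph of odd-girth $g$ that bounds $\SP{g}$.
\end{problem}

Signed graphs give a meaning to $\SP{g}$ and $f(g)$ for even $g$ as well (see Section~\ref{sec:prelim}), and we treat both parities together.

\paragraph{Homomorphism bounds and minors}
By a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08}, the graphs of odd-girth at least $2k+1$ in any proper minor-closed class are bounded by a single graph of odd-girth at least $2k+1$. For planar graphs, Naserasr~\cite{N07} conjectured that one can take the \emph{projective hypercube} $PC(2k)$, obtained from the hypercube $H(2k+1)$ by identifying antipodal vertices. The case $k=1$ is the Four-Colour Theorem, and Naserasr, Sen and Sun~\cite{NSS16} showed that no graph of smaller order can serve.

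\paragraph{Bounds for $K_4$-minor-free graphs}
Beaudou, Foucaud and Naserasr~\cite{BFN17} characterized the bounds of odd-girth $2k+1$ for $\SP{2k+1}$ in terms of distances. They deduced that $PC(2k)$ is such a bound, that $f(2k+1)\leq 4k^2$, and that $f(5)=8$ and $f(7)=15$. The characterization was extended to even $g$ in~\cite{BFN19}. To our knowledge, the best general estimates so far are
\[
\binom{k+2}{2}\leq f(2k+1)\qquad\text{and}\qquad f(g)\leq\left\lfloor \frac{g^2}{2}\right\rfloor .
\]
The first is due to He, Naserasr and Sun (as reported in~\cite{BFN17}), and the second to Foucaud, Naserasr and Xu~\cite{FNX23}. Asymptotically, they differ by a factor of $4$.

A slightly smaller bound was proposed in~\cite{BFN17}. The \emph{generalized Mycielski graph} $M_k(C_{2k+1})$ has vertices $u^\ell_c$, for $1\leq \ell\leq k$ and $c\in\Z_{2k+1}$, and one more vertex $v$. Its edges are $u^1_cu^1_{c+1}$, $u^\ell_cu^{\ell-1}_{c\pm1}$ for $\ell\geq 2$, and $vu^k_c$. It has odd-girth $2k+1$ and order $2k^2+k+1$.

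\begin{conjecture}[Beaudou, Foucaud and Naserasr \cite{BFN17}]\label{conj}
The graph $M_k(C_{2k+1})$ bounds $\SP{2k+1}$.
\end{conjecture}

This was checked by computer for $k\leq 10$ in~\cite{BFN17}.

\paragraph{Our results}
In Section~\ref{sec:main} we prove our main theorem (Theorem~\ref{thm:main}): a graph is a bound as soon as its double cover is antipodal and the cycle space of this cover is generated by cycles of length at most $6$. In Section~\ref{sec:families} we apply it to arrangements of lines. One arrangement proves Conjecture~\ref{conj} for every $k$. Another gives a bound that is smaller, by a factor tending to $2/3$, than both the conjectured one and the one of~\cite{FNX23}. In Section~\ref{sec:lower} we raise the lower bound by a constant factor. Altogether, for all $g\geq 3$,
\[
\frac{281}{2160}\,g^2-O(g)\;\leq\; f(g)\;\leq\;\left\lceil\frac{g^2}{3}\right\rceil ,
\]
where $281/2160>0.13$. For $g=2k+1$, the interval from $\frac12k^2$ to $2k^2$ thus shrinks to the interval from $0.52k^2$ to $\frac43k^2$, up to lower-order terms.

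We do not determine the asymptotic value of $f(g)/g^2$. We do show that $1/3$ is the optimal constant among projective-planar graphs with faces of length $4$ or $6$, which is the class containing our construction. Open questions are collected in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g\geq 3$ is an integer.

\subsection{Signed graphs and double covers}

A \emph{signed graph} is a graph $G$ with a sign $\sigma(e)\in\{+,-\}$ on each edge. The sign of a walk is the product of the signs of its edges. The \emph{double cover} of $G$ has vertex set $V(G)\times\{+,-\}$, and each edge $uv$ of $G$ gives the two edges joining $(u,\varepsilon)$ to $(v,\sigma(uv)\varepsilon)$. We identify $u$ with $(u,+)$, and we write $x\mapsto -x$ for the automorphism that changes the second coordinate. Thus positive $u$--$v$ walks of $G$ lift to walks from $u$ to $v$, and negative ones lift to walks from $u$ to $-v$.

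A \emph{homomorphism} of signed graphs is a homomorphism $\phi$ of their double covers such that $\phi(-x)=-\phi(x)$ for all $x$. This is the usual notion of a homomorphism that preserves the signs of edges after a switching~\cite{NSZ21}.

Following~\cite{FNX23}, a signed graph is \emph{$g$-wide} if its positive cycles have even length and its negative cycles have length in $\{g,g+2,g+4,\ldots\}$. Equivalently, its double cover is bipartite and every walk from a vertex $x$ to $-x$ has length in $\{g,g+2,\ldots\}$. Conversely, any graph $X$ with an involutive automorphism satisfying these two conditions is the double cover of a $g$-wide signed graph of order $|V(X)|/2$, which we denote by $X/\pm$.

Let $\SP{g}$ be the class of $g$-wide $K_4$-minor-free signed graphs, and let $f(g)$ be the smallest order of a $g$-wide signed graph bounding it. For odd $g$, the negative cycles of a $g$-wide signed graph are exactly its odd cycles. Up to switching, all its edges are then negative, and homomorphisms between such signed graphs are ordinary homomorphisms. Hence we recover the definitions of the introduction. For even $g$, we obtain the signed bipartite graphs studied in~\cite{BFN19}.

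\subsection{Tight pairs and positions}

Let $X$ be the double cover of a $g$-wide signed graph, with distance function $d$. Any two vertices satisfy $d(x,y)+d(x,-y)\geq g$. We call the pair $(x,y)$ \emph{tight} if equality holds. This relation is symmetric, and it implies $d(x,-x)=g$.

Let $d(x,y)=p$. The \emph{position} of a vertex $z$ of the same component, with respect to $(x,y)$, is $\pi_{xy}(z)=(i,j)$, where
\[
i=\frac{d(x,z)-d(y,z)+p}{2},\qquad j=\frac{d(x,z)+d(y,z)-p}{2}.
\]
Equivalently, $d(x,z)=i+j$ and $d(y,z)=p-i+j$. Let
\[
Q_p=\{0,\ldots,p\}\times\{0,\ldots,g-p\}.
\]
The following facts are immediate from the triangle inequality and the bipartiteness of $X$.

\begin{observation}\label{obs:pos}
Let $(x,y)$ be a tight pair with $d(x,y)=p$, and let $\pi=\pi_{xy}$.
\begin{itemize}
\item[(i)] Both coordinates of $\pi(z)$ are nonnegative integers, and $\pi$ maps edges of $X$ to edges of the grid $\Z^2$. In particular, $\|\pi(z)-\pi(z')\|_1\leq d(z,z')$.
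\item[(ii)] The positions of $x,y,-x,-y$ are the corners $(0,0)$, $(p,0)$, $(p,g-p)$, $(0,g-p)$ of $Q_p$.
\item[(iii)] If $(x,z)$ and $(y,z)$ are tight, then $\pi(-z)=(p,g-p)-\pi(z)$. Hence $\pi(z)\in Q_p$, and $\pi(z)$ is a corner only if $z\in\{\pm x,\pm y\}$.
\end{itemize}
\end{observation}

\subsection{$K_4$-minor-free graphs}

A \emph{$2$-tree} is obtained from one edge by repeatedly adding a vertex joined to both ends of an existing edge. A graph is $K_4$-minor-free if and only if it is a subgraph of a $2$-tree, which can be taken on the same vertex set when there are at least two vertices~\cite{D10}. Doubling or subdividing edges does not create a $K_4$-minor.

\section{Conditions for bounding $\SP{g}$}\label{sec:main}

\subsection{Closed sets of pairs}

We begin with the characterization of bounds from~\cite{BFN17,BFN19}. The following definition is the ``all $k$-good triple property'' of~\cite{BFN17}, read in the double cover.

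\begin{definition}
Let $X$ be the double cover of a $g$-wide signed graph. A nonempty symmetric set $R$ of tight pairs $(x,y)$ with $y\neq\pm x$ is \emph{closed} if the following holds. For every $(x,y)\in R$, every point of $Q_{d(x,y)}$ other than a corner equals $\pi_{xy}(z)$ for some vertex $z$ with $(x,z),(y,z)\in R$.
\end{definition}

\begin{observation}\label{obs:all}
Let $R$ be closed, $(x,y)\in R$ and $1\leq q\leq g-1$. Then there is a pair $(x,z)\in R$ with $d(x,z)=q$.
\end{observation}
\begin{proof}
Let $p=d(x,y)$. If $q=p$, take $z=y$. Otherwise use the position $(q,0)$ if $q<p$, and the position $(p,q-p)$ if $q>p$.
\end{proof}

Since our formulation differs from the original one, we include a proof of the characterization.

\begin{theorem}[Beaudou, Foucaud and Naserasr \cite{BFN17,BFN19}]\label{thm:char}
A $g$-wide signed graph $B$ bounds $\SP{g}$ if and only if its double cover $X$ has a closed set of pairs.
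\end{theorem}
\begin{proof}
Suppose that $R$ is closed, and let $G\in\SP{g}$. After adding a disjoint negative $g$-cycle and some bridges, we may assume that the double cover of $G$ is connected.

We first make all pairs of vertices of $G$ tight. Let $u,v\in V(G)$ be distinct, and let $a=d(u,v)$ and $b=d(u,-v)$ in the double cover. Then $a+b\in\{g,g+2,\ldots\}$. Let $p$ be the largest integer with $p\leq\min\{a,g-1\}$ and $p\equiv a\pmod 2$, so that $p\geq 1$ and $g-b\leq p\leq a$. Join $u$ and $v$ by a new positive path of length $p$ and a new negative path of length $g-p$ (parallel edges are harmless here). Every new cycle has the required parity, and a new negative cycle has length at least $\min\{g,\,p+b,\,g-p+a\}=g$. So the graph remains $g$-wide, the pair $(u,v)$ becomes tight, and tight pairs remain tight. Doing this for all pairs of $V(G)$ in turn, we obtain a $g$-wide signed graph $G'$. Let $d'$ be the distance in its double cover.

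Let $T$ be a $2$-tree on $V(G)$ that contains $G$. We build $\phi:V(G)\to V(X)$ such that every edge $uv$ of $T$ satisfies
\[
(\phi(u),\phi(v))\in R\qquad\text{and}\qquad d(\phi(u),\phi(v))=d'(u,v).
\]
The first edge of $T$ is placed by Observation~\ref{obs:all}. Suppose that $z$ is then added to $T$ on the edge $uv$. By Observation~\ref{obs:pos}(iii), applied to $G'$, the position of $z$ with respect to $(u,v)$ is a point of $Q_{d'(u,v)}$ other than a corner. Since $R$ is closed, it provides a suitable vertex $\phi(z)$.

Finally, put $\phi(-u)=-\phi(u)$. If $uv$ is a positive edge of $G$, then $d(\phi(u),\phi(v))=1$. If it is a negative edge, then $d(\phi(u),\phi(v))=g-1$, and so $d(\phi(u),-\phi(v))=1$ by tightness. Thus $\phi$ is a homomorphism of $G$ to $B$.

\medskip

Conversely, suppose that $B$ bounds $\SP{g}$. Let $R_0$ be the set of all tight pairs $(x,y)$ with $y\neq\pm x$. Let $R_{\ell+1}$ consist of the pairs $(x,y)\in R_\ell$ for which every non-corner point of $Q_{d(x,y)}$ is the position of some $z$ with $(x,z),(y,z)\in R_\ell$. These sets are symmetric, and $R_{L+1}=R_L$ for some $L$. It suffices to show that $R_L\neq\emptyset$.

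We define $2$-trees $T_0\subset T_1\subset\cdots\subset T_L$ whose vertices $u$ carry labels $\lambda(u)\in\{0,1\}^g$. The \emph{weight} of an edge is the Hamming distance between the labels of its ends. Let $T_0$ be an edge of weight $1$. To obtain $T_{\ell+1}$, consider every edge $uv$ of $T_\ell$ and every word other than $\lambda(u)$, $\lambda(v)$ and their complements, and add a vertex labelled by this word and joined to $u$ and $v$. All weights lie between $1$ and $g-1$. If $uv$ has weight $p$ and $(i,j)$ is a non-corner point of $Q_p$, then one of the added vertices is joined to $u$ and $v$ with weights $i+j$ and $p-i+j$.

Replace each edge of weight $p$ in $T_L$ by a positive path of length $p$ and a negative path of length $g-p$. The resulting signed graph $G$ is $K_4$-minor-free. The labelling extends to a homomorphism of its double cover to the hypercube $H(g)$ that turns $x\mapsto -x$ into complementation, so $G$ is $g$-wide. Hence there is a homomorphism $\phi$ of $G$ to $B$.

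For an edge $uv$ of weight $p$ in $T_L$, we have $d(\phi(u),\phi(v))\leq p$ and $d(\phi(u),-\phi(v))\leq g-p$. As $B$ is $g$-wide, both are equalities, and the image of $uv$ is in $R_0$. By induction on $\ell$, the edges of $T_{L-\ell}$ are mapped into $R_\ell$. In particular, $R_L\neq\emptyset$.
\end{proof}

\subsection{Main theorem}

A connected bipartite graph $X$ with an involutive automorphism $x\mapsto -x$ is \emph{$g$-antipodal} if
\[
d(x,y)+d(x,-y)=g\qquad\text{for all }x,y\in V(X).
\]
In that case $d(x,-x)=g$ for every $x$, so $X/\pm$ is $g$-wide. Recall that the \emph{cycle space} of a graph is the $\Z_2$-vector space spanned by the edge sets of its cycles.

The proof of the next theorem is a discrete form of the degree argument behind Besicovitch's inequality~\cite{B52}.

\begin{theorem}\label{thm:main}
Let $X$ be a $g$-antipodal graph whose cycle space is generated by cycles of length at most $6$. Then $X/\pm$ bounds $\SP{g}$.
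\end{theorem}
\begin{proof}
All pairs of vertices of $X$ are tight. We show that the set of all pairs $(x,y)$ with $y\neq\pm x$ is closed, and then Theorem~\ref{thm:char} applies. Fix such a pair, and let $p=d(x,y)$ and $\pi=\pi_{xy}$. By Observation~\ref{obs:pos}(ii), it is enough to prove that every point of $Q_p$ is in the image of $\pi$.

Concatenate shortest paths from $x$ to $y$, from $y$ to $-x$, from $-x$ to $-y$, and from $-y$ to $x$, to form a closed walk $W$. These paths have lengths $p$, $g-p$, $p$ and $g-p$. By Observation~\ref{obs:pos}, they are mapped onto the four sides of $Q_p$. So $\pi(W)$ goes once around the boundary of $Q_p$, and all boundary points are in the image.

Suppose that an interior point $(a,b)$ is missed. Then $\pi$ is a homomorphism of $X$ to the punctured grid $\Gamma=\Z^2-(a,b)$. Consider three sets of vertical edges of $\Gamma$:
\[
F=\{(i,b)(i,b+1): i>a\},\quad F'=\{(i,b)(i,b+1): i<a\},\quad F''=\{(i,b-1)(i,b): i>a\}.
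\]
The parity of the number of edges that $\pi$ maps into $F$ is a linear form on the cycle space of $X$. It takes the value $1$ on the set of edges used an odd number of times by $W$. Hence it takes the value $1$ on some cycle $C$ of length at most $6$.

The closed walk $\pi(C)$ uses $F$ an odd number of times, and it uses every edge cut of $\Gamma$ an even number of times. Now $F\cup F'$ is the cut of $\Gamma$ defined by the half-plane $\{(i,j): j\leq b\}$, and $F\cup F''$ is the cut defined by the half-line $\{(i,b): i>a\}$. Therefore $\pi(C)$ uses an edge from each of $F$, $F'$ and $F''$. Each of the two coordinates thus varies by at least $2$ along $\pi(C)$. This closed walk then has at least four horizontal and four vertical steps, a contradiction.
\end{proof}

The hypercube $H(g)$ is $g$-antipodal, and its $4$-cycles generate its cycle space. So Theorem~\ref{thm:main} contains the results of~\cite{BFN17,BFN19} on projective hypercubes. The length $6$ cannot be replaced by $8$: the cycle $C_8$ is $4$-antipodal, but it has fewer vertices than the nine points of $Q_2$, so it has no closed set of pairs.

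\section{General families of bounds}\label{sec:families}

\subsection{Arrangements of lines}

Let $\A$ be an arrangement of $g$ distinct lines in the real projective plane. We view them as great circles of the unit sphere, orthogonal to pairwise non-parallel vectors $a_0,\ldots,a_{g-1}$ of $\mathbb{R}^3$. The \emph{cells} of $\A$ are the components of the complement of these circles in the sphere. Let $X(\A)$ be the graph on the cells in which two cells are adjacent when they share a boundary arc. The antipodal map of the sphere acts on $X(\A)$, and we call $B(\A)=X(\A)/\pm$ the \emph{cell graph} of $\A$. Let $t_\mu$ be the number of points of the projective plane that lie on exactly $\mu$ lines.

\begin{theorem}\label{thm:arr}
If no four lines of $\A$ are concurrent, then $B(\A)$ is $g$-wide, bounds $\SP{g}$, and has order $1+\binom{g}{2}-t_3$.
\end{theorem}
\begin{proof}
A cell is determined by the side of each circle on which it lies, and crossing an edge of $X(\A)$ changes exactly one of these sides. Thus $X(\A)$ is bipartite. Given two cells, join generic points in them by a shortest arc of the sphere. This arc crosses once each circle that separates the two cells, and it crosses no other circle. Hence the distance between two cells is the number of circles separating them. Each circle separates a cell $x$ from exactly one of $y$ and $-y$, so $X(\A)$ is $g$-antipodal.

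The union of the circles is a connected plane multigraph, and $X(\A)$ is its dual. A point lying on $\mu\geq 2$ circles gives a face of $X(\A)$ of length $2\mu\leq 6$. The faces of a plane graph generate its cycle space, so Theorem~\ref{thm:main} applies.

The union of the circles has $2t_2+2t_3$ vertices and $4t_2+6t_3$ edges. By Euler's formula there are $2+2t_2+4t_3$ cells. Since $t_2+3t_3=\binom g2$, the order of $B(\A)$ is $1+t_2+2t_3=1+\binom g2-t_3$.
\end{proof}

The proof shows that $X(\A)$ is an isometric subgraph of $H(g)$. For $g=2k+1$, all these bounds are therefore induced subgraphs of $PC(2k)$.

\subsection{Generalized Mycielski graphs}

We can now prove Conjecture~\ref{conj}.

\begin{theorem}\label{thm:myc}
For every $k\geq 1$, the graph $M_k(C_{2k+1})$ bounds $\SP{2k+1}$.
\end{theorem}
\begin{proof}
Let $g=2k+1$, and let $\A$ be given by $a_j=(\cos\frac{2\pi j}{g},\sin\frac{2\pi j}{g},1)$ for $j\in\Z_g$. No three vertices of a regular polygon are collinear, so no three lines of $\A$ are concurrent. By Theorem~\ref{thm:arr}, it suffices to show that the underlying graph of $B(\A)$ is $M_k(C_{2k+1})$.

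Represent the cell containing a vector $v$ by the set $\{j: a_j\cdot v>0\}$. The sets obtained are those cut off from the vertices of the polygon by a half-plane. They are the cyclic intervals of $\Z_g$, including $\emptyset$ and $\Z_g$. Two cells are adjacent when their intervals differ in one element, and the antipodal map is complementation. So the vertices of $B(\A)$ are the intervals of size at most $k$. Two of them are adjacent when they differ in one element, or when they are disjoint and both have size $k$.

For $I=\{s,\ldots,s+h-1\}$ with $1\leq h\leq g-1$, put $c(I)=2s+h-1\in\Z_g$. As $g$ is odd, $c$ is a bijection from the intervals of size $h$ to $\Z_g$. If $h\geq 2$, the two subintervals of $I$ of size $h-1$ have values $c(I)\pm1$. If $h=k$, the complement of $I$ has value $2(s+k)+k=c(I)$, so the two intervals of size $k$ disjoint from $I$ have values $c(I)\pm1$. Hence the mapping that sends $I$ to $u^{k+1-|I|}_{c(I)}$ and $\emptyset$ to the apex is an isomorphism.
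\end{proof}

\subsection{Orchard graphs}

By Theorem~\ref{thm:arr}, each triple point saves one vertex. Maximizing $t_3$ is the projective dual of the classical orchard problem. We use its well-known solution by a cyclic group on a cubic curve (see Burr, Gr\"unbaum and Sloane~\cite{BGS74}), and we recall the short verification.

\begin{lemma}[\cite{BGS74}]\label{lem:orchard}
There is an arrangement of $g$ lines, no four of them concurrent, with $t_3=(g^2-3g+2\kappa)/6$, where $\kappa=\gcd(3,g)$.
\end{lemma}
\begin{proof}
For $0\leq j\leq g-1$, let $\theta_j=\pi j/g$ and
\[
a_j=(\cos\theta_j,\ \sin\theta_j,\ \sin3\theta_j),\qquad w_j=e^{2\mathrm{i}\theta_j}.
\]
The vectors $a_j$ are pairwise non-parallel, and the $w_j$ are the $g$-th roots of unity. Let $v=(\alpha,\beta,\gamma)\neq0$ and $\xi=\beta+\mathrm{i}\alpha$. Multiplying the equation $a_j\cdot v=0$ by $2\mathrm{i}e^{3\mathrm{i}\theta_j}$, we see that it holds if and only if $w_j$ is a root of the nonzero polynomial
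\[
\gamma w^3+\xi w^2-\overline{\xi}\,w-\gamma .
\]
So at most three lines pass through $v$. If three do, then $\gamma\neq 0$ and the product of the three roots is $1$. Conversely, if three complex numbers of modulus $1$ have product $1$, then the monic cubic having them as roots is of the above form, with $\xi$ equal to minus their sum.

Thus three lines are concurrent exactly when their indices sum to $0$ modulo $g$. There are $g^2$ ordered triples of $\Z_g$ with sum $0$, and by inclusion--exclusion $g^2-3g+2\kappa$ of them have distinct entries.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $g\geq3$, we have $f(g)\leq\lceil g^2/3\rceil$. In particular, there is a graph of odd-girth $2k+1$ and order $\lceil(2k+1)^2/3\rceil$ that bounds the $K_4$-minor-free graphs of odd-girth at least $2k+1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:arr} and Lemma~\ref{lem:orchard}, there is a $g$-wide bound of order
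\[
1+\binom g2-\frac{g^2-3g+2\kappa}{6}=\frac{g^2+3-\kappa}{3}=\left\lceil\frac{g^2}{3}\right\rceil. \qedhere
\]
\end{proof}

For $g=3,5,7,9,11$ these orders are $3,9,17,27,41$, whereas $\lfloor g^2/2\rfloor$ equals $4,12,24,40,60$.

\section{Lower bounds}\label{sec:lower}

\subsection{Arbitrary bounds}

Let $R$ be a closed set of pairs in a double cover $X$. For a pair of $R$ at distance $\lfloor g/2\rfloor$, all positions occur, so $X$ has at least
\[
m=|Q_{\lfloor g/2\rfloor}|=\left(\left\lfloor \tfrac g2\right\rfloor+1\right)\left(\left\lceil \tfrac g2\right\rceil+1\right)
\]
vertices. For $g=2k+1$, this is the bound $f(g)\geq\binom{k+2}{2}$ of He, Naserasr and Sun.

To improve on it, suppose that $X$ has barely more than $m$ vertices, and let $y$ be a vertex halfway between the two ends of such a pair. The spheres around $y$ are then nearly as small as they can be. We will see that this forces most vertices near $y$ to have positions close to the boundary of the rectangle, so that many positions are repeated.

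Let $S_s(y)$ be the set of vertices at distance $s$ from $y$, and define its \emph{excess} by
\[
e_s(y)=|S_s(y)|-\min\{s,g-s\}-1\qquad(0\leq s\leq g).
\]

\begin{lemma}\label{lem:sphere}
Let $R$ be closed and let $(y,u)\in R$.
\begin{itemize}
\item[(i)] We have $e_s(y)\geq0$ for $0\leq s\leq g$.
\item[(ii)] If $t<g/2$, then $\sum_{s=0}^t e_s(y)\leq\frac12(|V(X)|-m)$.
\item[(iii)] If $s\leq d(y,u)\leq g-s$, then $\bigl|\sum_{z\in S_s(y)}(d(u,z)-d(u,y))\bigr|\leq s\,e_s(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). By Observation~\ref{obs:all}, there is a pair $(y,y')\in R$ at distance $\lfloor g/2\rfloor$. The rectangle $Q_{\lfloor g/2\rfloor}$ has $\min\{s,g-s\}+1$ points with $i+j=s$, and each is the position of a vertex of $S_s(y)$.

\medskip\noindent (ii). Let $U$ be the ball of radius $t$ around $y$. Since $d(y,-y)=g$, the vertices of $-U$ are at distance at least $g-t$ from $y$. Thus $U$, $-U$ and the spheres $S_s(y)$ with $t<s<g-t$ are pairwise disjoint. As $m=\sum_{s=0}^g(\min\{s,g-s\}+1)$, part (i) gives $|V(X)|\geq m+2\sum_{s\leq t}e_s(y)$.

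\medskip\noindent (iii). The points $(i,s-i)$, for $0\leq i\leq s$, belong to $Q_{d(y,u)}$. So they are the positions with respect to $(y,u)$ of $s+1$ vertices of $S_s(y)$. These vertices contribute $\sum_{i=0}^s(s-2i)=0$ to the sum. Each of the $e_s(y)$ other vertices contributes at most $s$ in absolute value.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $f(g)\geq\frac{281}{2160}g^2-O(g)$.
\end{theorem}
\begin{proof}
We may assume that $g\geq8$. Let $X$ be the double cover of a $g$-wide bound for $\SP{g}$, and let $R$ be a closed set given by Theorem~\ref{thm:char}. Put
\[
D=|V(X)|-m,\qquad p=\lfloor g/2\rfloor,\qquad a=\lfloor g/4\rfloor,\qquad t=a-1,\qquad c=t/3 .
\]
Choose $(x,w)\in R$ at distance $p$, and write $\pi_{xw}(z)=(i(z),j(z))$. Choose vertices $y_1$ and $y_2$ in positions $(a,0)$ and $(0,a)$, each forming pairs of $R$ with both $x$ and $w$. Then
\[
d(x,y_1)=a,\qquad d(w,y_1)=p-a,\qquad d(x,y_2)=a,\qquad d(w,y_2)=p+a,
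\]
and these four distances lie between $t$ and $g-t$.

Let $U_1$ and $U_2$ be the balls of radius $t$ around $y_1$ and $y_2$. By Observation~\ref{obs:pos}, we have $d(y_1,y_2)\geq2a$ and $d(y_1,-y_2)\geq g-2a\geq 2a$. Also $d(y_1,-y_1)=d(y_2,-y_2)=g$. Hence the four balls $\pm U_1,\pm U_2$ are pairwise disjoint. On their union, define a nonnegative \emph{height} $h$ by
\[
h(z)=h(-z)=j(z)\quad\text{for }z\in U_1,\qquad h(z)=h(-z)=i(z)\quad\text{for }z\in U_2 .
\]
We estimate in two ways the sum
\[
\Sigma=\sum_{z\in\pm U_1\cup\pm U_2}\max\{c-h(z),0\}.
\]

\begin{claim}\label{cl:1}
$\Sigma\geq 2ct^2-2(t-c)D$.
\end{claim}
\claimproof
Let $\ell\in\{1,2\}$, and write $\delta_u(z)=d(u,z)-d(u,y_\ell)$ for $u\in\{x,w\}$. On $U_\ell$, we have $2h=\delta_x+\delta_w$ if $\ell=1$, and $2h=\delta_x-\delta_w$ if $\ell=2$. In both cases, Lemma~\ref{lem:sphere}(iii) gives $\sum_{z\in S_s(y_\ell)}h(z)\leq s\,e_s(y_\ell)$ for every $s\leq t$.

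Let $e=\sum_{s\leq t}e_s(y_\ell)$. Then $|U_\ell|=\binom{t+2}{2}+e$, and $e\leq D/2$ by Lemma~\ref{lem:sphere}(ii). Therefore
\[
\sum_{z\in U_\ell}(c-h(z))\geq c\binom{t+2}{2}+ce-te\geq\frac{ct^2}{2}-\frac{(t-c)D}{2}.
\]
The same holds for $-U_\ell$, and we add up over the four balls.\smallqed

\begin{claim}\label{cl:2}
$\Sigma\leq cD+4c^2t-\frac43c^3+O(t^2)$.
\end{claim}
\claimproof
For each point of $Q_p$, choose one vertex in that position that is tight with both $x$ and $w$. This gives a set $Z$ of $m$ vertices. The $D$ vertices outside $Z$ contribute at most $cD$ to $\Sigma$.

The vertices of $Z$ have distinct positions, and so do those of $-Z$ by Observation~\ref{obs:pos}(iii). A vertex of $U_\ell$ has its position within $\|\cdot\|_1$-distance $t$ of the position of $y_\ell$. If its height is $\eta$, this leaves at most $2(t-\eta)+1$ possible positions. So each of the four balls contains at most $2(t-\eta)+1$ vertices of $Z$ of height $\eta$. The contribution of $Z$ is therefore at most
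\[
4\sum_{0\leq \eta<c}(c-\eta)(2t-2\eta+1)=4c^2t-\tfrac43c^3+O(t^2),
\]
which proves the claim.\smallqed

\medskip

Claims~\ref{cl:1} and~\ref{cl:2} yield
\[
(2t-c)D\geq 2ct^2-4c^2t+\tfrac43c^3-O(t^2).
\]
With $c=t/3$, this reads $\frac53tD\geq\frac{22}{81}t^3-O(t^2)$. Hence $D\geq\frac{22}{135}t^2-O(t)=\frac{11}{1080}g^2-O(g)$. Since $m\geq g^2/4$, the order of the bound is
\[
\frac{m+D}{2}\geq\left(\frac18+\frac{11}{2160}\right)g^2-O(g)=\frac{281}{2160}g^2-O(g). \qedhere
\]
\end{proof}

\subsection{Projective-planar graphs with short faces}

The graphs of Theorem~\ref{thm:arr} are embedded in the projective plane with faces of length $4$ or $6$, and their negative cycles are the non-contractible ones. We show that among such graphs, Theorem~\ref{thm:upper} is optimal up to an additive term smaller than $g/3$. We use the following result, which Esperet and Stehl\'ik~\cite{ES18} applied in a similar way to quadrangulations.

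\begin{theorem}[Lins \cite{L81}]\label{thm:lins}
For an Eulerian multigraph cellularly embedded in the projective plane, the maximum number of pairwise edge-disjoint non-contractible cycles equals the minimum length of a non-contractible cycle of the dual.
\end{theorem}

\begin{proposition}\label{prop:proj}
Let $B$ be a graph cellularly embedded in the projective plane, with all faces of length $4$ or $6$ and no non-contractible cycle shorter than $g$. Then $|V(B)|\geq 1+g(g-1)/3$.
\end{proposition}
\begin{proof}
The dual of $B$ is Eulerian, so by Theorem~\ref{thm:lins} it has $g$ edge-disjoint non-contractible cycles. Any two of them intersect, necessarily at a vertex of the dual, that is, at a face of $B$. A face $F$ of length $2\mu_F$ lies on at most $\mu_F$ of these cycles. Since $\mu_F\leq3$, Euler's formula gives
\[
\binom g2\leq\sum_F\binom{\mu_F}{2}\leq\frac32\sum_F(\mu_F-1)=\frac32\,(|V(B)|-1). \qedhere
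\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We end with three comments on what remains of Problem~\ref{pb}.

\begin{itemize}
\item[1.] Is $f(g)=(\frac13+o(1))g^2$? We have neither proved nor disproved this. Our estimates are still a factor of $720/281\approx2.56$ apart. The choices made in the proof of Theorem~\ref{thm:lower} are not optimized, but we expect that closing the gap requires a new idea.

\item[2.] Green and Tao~\cite{GT13} proved that for large $g$, no arrangement of $g$ real lines has more triple points than the one of Lemma~\ref{lem:orchard}. Thus $\lceil g^2/3\rceil$ is exactly the best value that Theorem~\ref{thm:arr} can give for large $g$. It is not always equal to $f(g)$, since $f(5)=8$ and $f(7)=15$~\cite{BFN17}.

\item[3.] Theorem~\ref{thm:main} does not assume planarity. Is there an $\varepsilon>0$ such that, for infinitely many $g$, some graph satisfying its hypotheses has at most $(\frac23-\varepsilon)g^2$ vertices? This would answer the first question in the negative. It resembles the discrete filling area problem studied by Cossarini~\cite{C20}, with hexagonal cells allowed as well as square ones.
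\end{itemize}

\end{document}
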